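\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trans}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}

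\title{A short proof of the convergence rates of penalized spline
estimators of functional principal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Huang and He (2024) obtained the rates of convergence of penalized
spline estimators of principal component functions from sparse functional
data, for a class of matrix divergence losses. We give a short elementary
proof of their theorem. The loss is expanded in the linear space of splines,
and its random fluctuation is controlled by the variances of two sums of
independent terms. No manifold geometry, concentration inequality or
eigenanalysis of the penalty is needed. The proof covers an unknown noise
variance, and it works for more losses and under weaker restrictions on the
number of knots.
\end{abstract}

\section{Introduction and overview of the proof}\label{sec:intro}

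Functional principal component analysis (FPCA) describes a random curve
through the first few eigenfunctions of its covariance function. If each
curve is seen only at a handful of noisy points, the curves must be pooled to
estimate these eigenfunctions. One method is to smooth the raw covariances
and diagonalize the result \cite{YMW,HMW}; see \cite{YY} for recent minimax
theory. Another is to fit a reduced-rank spline model by minimizing a loss
\cite{JHS}. This paper concerns the second method.

Paul and Peng \cite{PP} studied the unpenalized Gaussian likelihood and came
within a logarithmic factor of the optimal rate. He, Huang and He \cite{HHH}
added a roughness penalty, allowed a class of matrix Bregman divergences, and
assumed only four moments. Their main result, Theorem~4.1, gives a local
minimizer whose squared error is $O_p(\tau^2)$, where
\begin{equation}\label{eq:tau}
\tau^2=\frac dN+\eta K^{2(q-\zeta)_+}+K^{-2\zeta},\qquad
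d=K\wedge\eta^{-1/(2q)},\qquad \zeta=p\wedge(m+1).
\end{equation}
Here $N$ is the number of curves, $p$ the smoothness of the eigenfunctions,
$K$ and $m$ the dimension and degree of the spline space, and $q$ and $\eta$
the order and weight of the penalty. This rate has the form found by Huang
and Su \cite{HS} for concave problems, and it yields the seven scenarios in
Table~1 of \cite{HHH}.

To our knowledge, the proof in \cite{HHH} and its supplement is the only one
available. It meets three difficulties, and each can be avoided.
\begin{itemize}
\item \emph{Orthonormality.} In \cite{HHH} the constraint is parametrized by
the exponential map of the Stiefel manifold, whose remainder must be
controlled in a penalized norm. But the loss makes sense without the
constraint, so we expand it along straight lines.

\item \emph{Curvature.} In \cite{HHH} the risk is conditional on the
observation times. Bounding it below requires an integral representation of
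the divergence and the convergence of an empirical norm, which uses matrix
concentration and a separate argument for diagonal terms. We use the
unconditional risk, for which two entries of a covariance matrix give the
lower bound.

\item \emph{Fluctuation.} In \cite{HHH} an empirical process over a geodesic
neighborhood is split into three parts. We bound the loss below by a
quadratic polynomial. Each curve contributes a quadratic form of bounded
rank, so a variance calculation controls this polynomial. The same
calculation accounts for the randomness of both the responses and the
observation times.
\end{itemize}

The individual tools are known. The penalized norm is the one used in
\cite{HS,HHH}. Lemma~\ref{lem:sup} is Proposition~1 of Kalogridis, Claeskens
and Van Aelst \cite{KCV}, whose smoothing spline half is in
\cite[Chapter~13]{EL}. Lemma~\ref{lem:klein} is a form of Klein's inequality,
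based on the spectral identity in \cite[Lemma~1]{KSD}. The eigenfunction
bound \eqref{eq:DK} is the residual argument of Davis and Kahan \cite{DK}.
Bounding a random Gram matrix or Hessian in mean square Frobenius norm is a
familiar device \cite{Newey,FP}, as is comparing a penalized criterion at its
minimizer and at an approximation of the truth \cite{vdG}. Our contribution
is to combine these tools so that the three difficulties do not arise. Apart
from textbook facts, the only result we use without proof is the classical
spline approximation bound \eqref{eq:spline}. No lemma of \cite{HHH} is used.

Sections~\ref{sec:model} and~\ref{sec:loss} describe the estimator, and
Section~\ref{sec:main} states the theorem. Sections~\ref{sec:emp}
and~\ref{sec:risk} treat the empirical loss and the risk.
Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:disc}
comments on its scope.

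\medskip\noindent\textbf{Notations.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and
$\|\cdot\|_\infty$ for the $L_2$ and supremum norms of functions, and
$\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms.
The Sobolev space of order $k$ on $[0,1]$ is $L_2^k$. Positive constants
$c,C,c_1,C_1,\dots$ do not depend on $N$, $K$, $\eta$ or the radius $\eps$
introduced below. We write $a\asymp b$ if $cb\le a\le Cb$. We take
$0\le\eta\le1$, with $d=K$ when $\eta=0$.

\section{Penalized splines for sparse FPCA}\label{sec:model}

\subsection{Principal components and sparse observations}

Let $x_1,\dots,x_N$ be copies of a centered random function on $[0,1]$ with
covariance function $\cK$. We observe $y_{nj}=x_n(u_{nj})+\epsilon_{nj}$ for
$j=1,\dots,M_n$, where the errors have unknown variance $\nu_0>0$. Collect
the times and responses of curve $n$ in vectors $\vu_n$ and $\vy_n$. As in
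\cite{HHH}, the pairs $(\vu_n,\vy_n)$ are independent and
\begin{equation}\label{eq:Kn}
\E(\vy_n\vy_n\trans\mid\vu_n)=\mK_n:=[\cK(u_{nj},u_{nk})]_{j,k}+\nu_0\mI .
\end{equation}

\begin{condition}\label{c:1}
$\cK(u,v)=\sum_{r=1}^R\lambda_{0r}\psi_{0r}(u)\psi_{0r}(v)$, where $R$ is
fixed and the $\psi_{0r}$ are orthonormal in $L_2$ and belong to $L_2^p$ for
an integer $p\ge1$.
\end{condition}

\begin{condition}\label{c:2}
With $\lambda_{0,R+1}=0$, the gap
$\gamma=\min_{r\le R}(\lambda_{0r}-\lambda_{0,r+1})$ is positive.
\end{condition}

\begin{condition}\label{c:3}
$2\le M_n\le\overline M$ for a constant $\overline M$. The times $u_{nj}$ are
independent, with a density that lies between positive constants $c_g$ and
$C_g$ on $[0,1]$.
\end{condition}

\begin{condition}\label{c:4}
$\sup_{n,j}\E y_{nj}^4<\infty$.
\end{condition}

These follow from Conditions 1--4 and the rank-$R$ hypothesis of
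\cite[Theorem~4.1]{HHH}. Indeed, $\cK$ is there in the bivariate Sobolev
space of order $p$, and differentiating
$\lambda_{0r}\psi_{0r}=\int\cK(\cdot,v)\psi_{0r}(v)\,dv$ gives
$\psi_{0r}\in L_2^p$. The moment condition there, applied to coordinate
vectors, gives Condition~\ref{c:4}. Since $p\ge1$, the $\psi_{0r}$ and $\cK$
are bounded.

\subsection{The spline model and the estimator}

Let $\bbS$ be a $K$-dimensional space of splines of degree $m$ on $[0,1]$,
with all knot intervals of length $\asymp1/K$. This is the usual bounded mesh
ratio assumption, stated in \cite{HS} and left implicit in the main text of
\cite{HHH}. Fix an integer $q$ with $1\le q\le m$ and put
$J(f)=\int\{f^{(q)}\}^2$. A parameter is a point
\[
\theta=(\psi_1,\dots,\psi_R,\lambda_1,\dots,\lambda_R,\nu)
\quad\text{of the linear space}\quad \bbH=\bbS^R\times\bbR^{R+1}.
\]
It determines
\[
\cC_\theta(u,v)=\sum_{r=1}^R\lambda_r\psi_r(u)\psi_r(v),\qquad
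\mC_n(\theta)=[\cC_\theta(u_{nj},u_{nk})]_{j,k}+\nu\mI .
\]
The true parameter $\theta_0$ is formed in the same way, although it need not
lie in $\bbH$. Thus $\mK_n=\mC_n(\theta_0)$.

We regard $\theta$ as a function from $[0,1]$ to $\bbR^{2R+1}$ whose last
$R+1$ coordinates are constant. This defines $\|\theta\|$,
$\|\theta\|_\infty$ and $J(\theta)=\sum_rJ(\psi_r)$. We make $\bbH$ a
Euclidean space with the norm
\[
\|\theta\|_\eta^2=\|\theta\|^2+\eta J(\theta).
\]
Let $\Theta\subset\bbH$ consist of the parameters with orthonormal $\psi_r$
and positive $\lambda_r$ and $\nu$. With the loss $\cL$ of
Section~\ref{sec:loss}, the estimation problem is
\begin{equation}\label{eq:problem}
\min_{\theta\in\Theta}\ \ell(\theta),\qquad
\ell(\theta)=\cL(\theta)+\eta J(\theta).
\end{equation}
Written in an orthonormal basis of $\bbS$, this is the problem of \cite{HHH}.

\subsection{Two facts about splines}

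\begin{lemma}\label{lem:sup}
For every $h\in\bbH$, $\|h\|_\infty^2\le Cd\,\|h\|_\eta^2$.
\end{lemma}

\begin{proof}
A function $f\in L_2^k$ is uniformly within $\|f^{(k)}\|$ of its Taylor
polynomial of degree $k-1$, and all norms on such polynomials are equivalent.
Hence $\|f\|_\infty^2\le C(\|f\|^2+\|f^{(k)}\|^2)$. On an interval $I$ of
length $t$, this rescales to
\[
\sup_I f^2\le\frac Ct\int_I\big[f^2+t^{2k}\{f^{(k)}\}^2\big].
\]
Apply this to each coordinate of $h$. Knot intervals and $k=m+1$ give the
bound with $K$ in place of $d$. For $\eta>0$, intervals of length
$\eta^{1/(2q)}$ and $k=q$ give it with $\eta^{-1/(2q)}$.
\end{proof}

We use the following approximation theorem
(\cite[Theorem~6.25 and Corollary~6.26]{Sch}, in the form given in
\cite[Proposition~2.1]{HS}). If $1\le\zeta\le m+1$ and $f\in L_2^\zeta$, then
there is $s\in\bbS$ with
\begin{equation}\label{eq:spline}
\|s-f\|\le CK^{-\zeta},\qquad \|s-f\|_\infty\le CK^{1/2-\zeta},\qquad
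J(s)\le CK^{2(q-\zeta)_+},
\end{equation}
where $C$ may depend on $f$.

\begin{lemma}\label{lem:approx}
For large $K$ there is a nonrandom $\bar\theta\in\Theta$ such that
\[
\|\bar\theta-\theta_0\|^2+\eta J(\bar\theta)\le C\tau^2,\qquad
\|\bar\theta-\theta_0\|_\infty\le CK^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $s=(s_1,\dots,s_R)\trans$, where $s_r$ approximates $\psi_{0r}$ as in
\eqref{eq:spline}. The Gram matrix $\mA=\int ss\trans$ is
$\mI+O(K^{-\zeta})$, and hence so is $\mA^{-1/2}$. The coordinates of
$\bar\psi=\mA^{-1/2}s$ are orthonormal splines. Since $\|s\|_\infty\le C$, we
have $\|\bar\psi-s\|_\infty\le CK^{-\zeta}$. Also
$\sum_rJ(\bar\psi_r)\le C\sum_rJ(s_r)$. Take
$\bar\theta=(\bar\psi,\lambda_{01},\dots,\lambda_{0R},\nu_0)$.
\end{proof}

\section{The divergence loss}\label{sec:loss}

Let $\varphi$ be real analytic on $(0,\infty)$ with $\varphi''>0$. Functions
act on positive definite matrices through their eigenvalues. The loss and the
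associated Bregman divergence are
\begin{align*}
\cL(\theta)&=\frac1N\sum_{n=1}^N\frac1{M_n^2}
\tr\big\{-\varphi(\mC_n)-\varphi'(\mC_n)(\vy_n\vy_n\trans-\mC_n)\big\},
\qquad\mC_n=\mC_n(\theta),\\
\cD_\varphi(\mA,\mB)&=\tr\big\{\varphi(\mA)-\varphi(\mB)
-\varphi'(\mB)(\mA-\mB)\big\}.
\end{align*}
By \eqref{eq:Kn}, $\E\cL(\theta)$ differs by a constant from the risk
\begin{equation}\label{eq:risk}
\Lambda(\theta)=\frac1N\sum_{n=1}^N\frac1{M_n^2}\,
\E\,\cD_\varphi\big(\mK_n,\mC_n(\theta)\big).
\end{equation}

Every $\varphi$ allowed in \cite{HHH} is covered. There $\varphi'$ is matrix
monotone, of the form
\[
\varphi'(x)=\alpha+\beta x+\int_0^\infty
\Big(\frac{\xi}{\xi^2+1}-\frac1{\xi+x}\Big)\,d\mu(\xi),
\]
where $\beta\ge0$ and the measure $\mu$ are not both zero and
$\int(\xi^2+1)^{-1}d\mu<\infty$. This function is holomorphic for
$\operatorname{Re}x>0$, and $\varphi''(x)=\beta+\int(\xi+x)^{-2}d\mu>0$ for
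$x>0$.

We need two properties of $\varphi$. First, $\varphi(\mA)$ and
$\varphi'(\mA)$ are smooth functions of the positive definite matrix $\mA$,
by Cauchy's formula
$\varphi(\mA)=(2\pi i)^{-1}\oint\varphi(w)(w\mI-\mA)^{-1}dw$. The second is
the following.

\begin{lemma}\label{lem:klein}
If the spectra of the symmetric matrices $\mA$ and $\mB$ lie in a fixed
compact subinterval of $(0,\infty)$, then
$\cD_\varphi(\mA,\mB)\asymp\|\mA-\mB\|_F^2$.
\end{lemma}

\begin{proof}
Let $(\alpha_i,a_i)$ and $(\beta_j,b_j)$ be orthonormal eigensystems of $\mA$
and $\mB$, and put $w_{ij}=(a_i\trans b_j)^2$. For any functions $f,g$ we
have $\tr\{f(\mA)g(\mB)\}=\sum_{i,j}w_{ij}f(\alpha_i)g(\beta_j)$. Therefore
\begin{align*}
\cD_\varphi(\mA,\mB)&=\sum_{i,j}w_{ij}\big\{\varphi(\alpha_i)
-\varphi(\beta_j)-\varphi'(\beta_j)(\alpha_i-\beta_j)\big\},\\
\|\mA-\mB\|_F^2&=\sum_{i,j}w_{ij}(\alpha_i-\beta_j)^2.
\end{align*}
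Taylor's theorem compares the two sums term by term.
\end{proof}

\section{Main result}\label{sec:main}

Put $\eps_0=\min(1,\gamma/2,\nu_0/2)$. For $0<\eps\le\eps_0$, let
\[
\cB(\eps)=\{\theta\in\bbH:\|\theta-\theta_0\|_\infty\le\eps\}.
\]
On this set the $\psi_r$, $\lambda_r$ and $\nu$ are uniformly bounded,
$\lambda_r\ge\gamma/2$ and $\nu\ge\nu_0/2$. Hence $\Theta\cap\cB(\eps)$ is
compact. Moreover, $\mK_n$ and all $\mC_n(\theta)$ with
$\theta\in\cB(\eps_0)$ have their spectra in one interval $[\nu_0/2,C]$.

\begin{theorem}\label{thm:main}
Under Conditions~\ref{c:1}--\ref{c:4}, let $N,K\to\infty$ with
$d\tau^2\to0$. There is a fixed $\eps>0$ such that any minimizer $\hat\theta$
of $\ell$ over $\Theta\cap\cB(\eps)$ is a local minimizer of
\eqref{eq:problem} with probability tending to one, and satisfies
\[
\sum_{r=1}^R\Big\{\|\hat\psi_r-\psi_{0r}\|^2+\eta J(\hat\psi_r)
+(\hat\lambda_r-\lambda_{0r})^2\Big\}+(\hat\nu-\nu_0)^2=O_p(\tau^2).
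\]
\end{theorem}

This contains Theorem~4.1 of \cite{HHH}, which assumes $K^2\log K/N\to0$ and
$\eta K^{1+2(q-p)_+}\to0$. Indeed, $d\le K$, and $q\le m$ gives
$(q-\zeta)_+=(q-p)_+$. So under those assumptions $\eta\to0$ and
\[
d\tau^2\le K^2/N+\eta K^{1+2(q-p)_+}+K^{1-2\zeta}\to0 .
\]
The rate stated there is
$\{(N\eta^{1/(2q)})^{-1}\wedge(K/N)\}
+\{\eta K^{2(q-\zeta)_+}\vee K^{-2\zeta}\}$, which is of order $\tau^2$.

\begin{remark}
If $q\le p$, the condition $d\tau^2\to0$ holds whenever $\eta\to0$ and
$N\eta^{1/q}\to\infty$, however fast $K$ grows. For example, $q=p$ and
$\eta\asymp N^{-2p/(2p+1)}$ give the rate $N^{-2p/(2p+1)}$ for every
$K\ge cN^{1/(2p+1)}$.
\end{remark}

\section{A lower bound for the empirical loss}\label{sec:emp}

The next bound holds on the whole convex set $\cB(\eps)$. Orthonormality
plays no role in it.

\begin{proposition}\label{prop:emp}
Fix $0<\eps\le\eps_0$ and a nonrandom $\bar\theta\in\cB(\eps)$. There are
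random variables $Z_1,Z_2\ge0$ with $\E Z_1^2\le Cd/N$ and
$\E Z_2^2\le Cd^2/N$ such that, for all $\theta\in\cB(\eps)$ and
$h=\theta-\bar\theta$,
\[
\cL(\theta)-\cL(\bar\theta)\ge\Lambda(\theta)-\Lambda(\bar\theta)
-Z_1\|h\|_\eta-(Z_2+C_2\eps)\|h\|_\eta^2 .
\]
\end{proposition}

\begin{proof}
Let $T_n:\bbH\to\bbR^{RM_n+R+1}$ be the linear map that lists the numbers
$\psi_r(u_{nj})$, $\lambda_r$ and $\nu$. Put $W_n=1+|\vy_n|^2$. Then
$\E W_n^2\le C$ and $\E(W_n\mid\vu_n)=1+\tr\mK_n\le C$. Since
$|T_nh|^2\le\sum_j|h(u_{nj})|^2$, Lemma~\ref{lem:sup} and
Condition~\ref{c:3} give, for every fixed $h\in\bbH$,
\begin{equation}\label{eq:T}
|T_nh|^2\le\overline M\|h\|_\infty^2\le Cd\,\|h\|_\eta^2,\qquad
\E\big(W_n|T_nh|^2\big)\le C\|h\|^2 .
\end{equation}

Write $\cL(\theta)=N^{-1}\sum_nF_n(T_n\theta)$. For $\theta\in\cB(\eps_0)$,
the vector $z=T_n\theta$ lies in the compact box given by
$|\psi_r(u_{nj})|\le\|\psi_{0r}\|_\infty+1$,
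$|\lambda_r-\lambda_{0r}|\le\eps_0$ and $|\nu-\nu_0|\le\eps_0$. On this box
$\mC_n$ is a positive definite matrix that is polynomial in $z$. Thus
$F_n(z)$ is an affine function of $\vy_n\vy_n\trans$ whose coefficients are
smooth in $z$ and depend on $n$ only through $M_n$. Its derivatives of order
at most three are therefore bounded on the box by $CW_n$.

Expand $F_n$ to second order at $\bar z_n=T_n\bar\theta$. Because
$\|h\|_\infty\le2\eps$, the absolute remainder is at most
$CW_n|T_nh|^3\le C_0\eps W_n|T_nh|^2$. Subtract this last quantity from the
Taylor polynomial, and define
\begin{gather*}
Q_n(h)=\langle g_n,h\rangle_\eta+\langle h,H_nh\rangle_\eta,\\
g_n=T_n^*\nabla F_n(\bar z_n),\qquad
H_n=T_n^*\big\{\tfrac12\nabla^2F_n(\bar z_n)-C_0\eps W_n\mI\big\}T_n,
\end{gather*}
where $T_n^*$ is the adjoint for the inner product of $\|\cdot\|_\eta$. Then
\[
0\le F_n(T_n\theta)-F_n(T_n\bar\theta)-Q_n(h)\le2C_0\eps W_n|T_nh|^2 .
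\]
Let $Q=N^{-1}\sum_nQ_n$. Use the left inequality as it stands, and take
expectations in the right one with the help of \eqref{eq:T}. This gives
\begin{equation}\label{eq:sandwich}
\cL(\theta)-\cL(\bar\theta)\ge Q(h),\qquad
\E Q(h)\ge\Lambda(\theta)-\Lambda(\bar\theta)-C_2\eps\|h\|_\eta^2 .
\end{equation}
For all $h$ at once,
$|Q(h)-\E Q(h)|\le Z_1\|h\|_\eta+Z_2\|h\|_\eta^2$, where
\[
Z_1=\Big\|\frac1N\sum_n(g_n-\E g_n)\Big\|_\eta,\qquad
Z_2=\Big\|\frac1N\sum_n(H_n-\E H_n)\Big\|_F,
\]
and the Frobenius norm is that of operators on $(\bbH,\|\cdot\|_\eta)$.
Together with \eqref{eq:sandwich}, this proves the stated inequality.

It remains to bound the moments. By \eqref{eq:T},
$\|g_n\|_\eta\le Cd^{1/2}W_n$ and $\|H_n\|_{\rm op}\le CdW_n$. The rank of
$H_n$ is at most $R\overline M+R+1$, so also $\|H_n\|_F\le CdW_n$. Variances
of independent summands add, and hence
\[
\E Z_1^2\le\frac1{N^2}\sum_n\E\|g_n\|_\eta^2\le\frac{Cd}N,\qquad
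\E Z_2^2\le\frac1{N^2}\sum_n\E\|H_n\|_F^2\le\frac{Cd^2}N.\qedhere
\]
\end{proof}

\section{Quadratic growth of the risk}\label{sec:risk}

\begin{proposition}\label{prop:risk}
There are constants $c_1\le1\le C_1$ such that, for all
$\theta\in\Theta\cap\cB(\eps_0)$,
\[
c_1\|\theta-\theta_0\|^2\le\Lambda(\theta)\le C_1\|\theta-\theta_0\|^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:risk} and Lemma~\ref{lem:klein}, it suffices to show that
$D_n:=\E\|\mC_n(\theta)-\mC_n(\theta_0)\|_F^2\asymp\|\theta-\theta_0\|^2$.
The $(j,k)$ entry of this difference is at most
$C\{|(\theta-\theta_0)(u_{nj})|+|(\theta-\theta_0)(u_{nk})|\}$ in absolute
value, which gives the upper bound.

For the lower bound, put $\Delta=\cC_\theta-\cK$ and keep only the $(1,2)$
and $(1,1)$ entries. Condition~\ref{c:3}, Jensen's inequality and
$\|\psi_r\|=\|\psi_{0r}\|=1$ give
\begin{equation}\label{eq:entries}
\begin{aligned}
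D_n&\ge c_g^2\|\Delta\|^2+c_g\int\{\Delta(u,u)+\nu-\nu_0\}^2\,du\\
&\ge c_g^2\|\Delta\|^2
+c_g\Big\{\sum_r(\lambda_r-\lambda_{0r})+\nu-\nu_0\Big\}^2 .
\end{aligned}
\end{equation}
Now view the kernels as integral operators and fix $r$. Orthonormality gives
$\Delta\psi_r=(\lambda_r-\cK)\psi_r$. Write $\psi_r=a\psi_{0r}+f$ with
$f\perp\psi_{0r}$. Then $1-a=\|\psi_r-\psi_{0r}\|^2/2\le1/2$ and
$\|f\|^2=1-a^2\ge1-a$. On the orthogonal complement of $\psi_{0r}$, the
spectrum of $\cK$ is at distance at least $\gamma$ from $\lambda_{0r}$, and
so at least $\gamma/2$ from $\lambda_r$. Therefore
\begin{equation}\label{eq:DK}
\begin{aligned}
\|\Delta\|^2\ge\|(\lambda_r-\cK)\psi_r\|^2
&\ge a^2(\lambda_r-\lambda_{0r})^2+\frac{\gamma^2}4\|f\|^2\\
&\ge\frac14(\lambda_r-\lambda_{0r})^2
+\frac{\gamma^2}8\|\psi_r-\psi_{0r}\|^2 .
\end{aligned}
\end{equation}
Thus $(\lambda_r-\lambda_{0r})^2$ and $\|\psi_r-\psi_{0r}\|^2$ are at most
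$CD_n$ for each $r$. The last term of \eqref{eq:entries} then gives
$(\nu-\nu_0)^2\le CD_n$ as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Take $\eps=\min\{\eps_0,c_1/(8C_2)\}$. For large $K$, the point $\bar\theta$
of Lemma~\ref{lem:approx} lies in the compact set $\Theta\cap\cB(\eps)$. So
the continuous function $\ell$ has a minimizer $\hat\theta$ on this set. Put
\[
\delta=\|\hat\theta-\bar\theta\|_\eta,\qquad
e(\theta)^2=\|\theta-\theta_0\|^2+\eta J(\theta).
\]
The triangle inequality, applied to the pairs
$(\theta-\theta_0,\eta^{1/2}\theta^{(q)})$, gives
\begin{equation}\label{eq:triangle}
|e(\hat\theta)-\delta|\le e(\bar\theta)\le C\tau .
\end{equation}
In particular, $e(\hat\theta)^2\ge\delta^2/2-C\tau^2$. By
Propositions~\ref{prop:emp} and~\ref{prop:risk},
\begin{align*}
0\ge\ell(\hat\theta)-\ell(\bar\theta)
&\ge c_1e(\hat\theta)^2-C_1e(\bar\theta)^2-Z_1\delta-(Z_2+C_2\eps)\delta^2\\
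&\ge(3c_1/8-Z_2)\,\delta^2-Z_1\delta-C\tau^2 .
\end{align*}
Since $\E Z_2^2\le Cd^2/N\le Cd\tau^2\to0$, the event $Z_2\le c_1/8$ has
probability tending to one. On this event
$c_1\delta^2/4\le Z_1\delta+C\tau^2$, so $\delta\le C(Z_1+\tau)$ for every
minimizer. As $\E Z_1^2\le C\tau^2$, we obtain $\delta=O_p(\tau)$. Then
$e(\hat\theta)^2=O_p(\tau^2)$ by \eqref{eq:triangle}, which is the asserted
rate.

Finally, Lemmas~\ref{lem:sup} and~\ref{lem:approx} give
\[
\|\hat\theta-\theta_0\|_\infty\le Cd^{1/2}\delta+CK^{-1/2}=o_p(1).
\]
With probability tending to one, $\hat\theta$ therefore lies in the interior
of $\cB(\eps)$, and so it is a local minimizer of $\ell$ on $\Theta$.
\end{proof}

\begin{remark}
The proof also allows a small departure from rank $R$, as considered in
Remark~1 of \cite{HHH}. Suppose that the covariance is the kernel of
Condition~\ref{c:1} plus a nonnegative definite kernel of supremum norm
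$\omega=\omega_N$. Assume that $d\omega^2\to0$ and that Condition~\ref{c:4}
holds uniformly in $N$. Then
$\|\mK_n-\mC_n(\theta_0)\|_F\le\overline M\omega$, so
Proposition~\ref{prop:risk} holds, with new constants, up to additive terms
$C\omega^2$. Proposition~\ref{prop:emp} is unchanged. The argument above
gives the rate $\tau^2+\omega^2$.
\end{remark}

\section{Discussion}\label{sec:disc}

The orthonormality constraint was used twice: to construct one feasible
comparison point, and to identify the parameters from the covariance in
Proposition~\ref{prop:risk}. The number of knots and the penalty enter the
stochastic analysis only through Lemma~\ref{lem:sup}. The noise variance is
simply one more coordinate of $\theta$, whereas the proof in \cite{HHH} is
written out for a known variance. Matrix monotonicity of $\varphi'$ is not
needed, so choices such as $\varphi(x)=x^3$ are also covered.

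Like the theorem it reproves, Theorem~\ref{thm:main} concerns a local
minimizer and makes no claim about the global one. The constants depend on
$R$, $\overline M$ and $\gamma$. A growing number of components, or of
observations per curve, would require a finer analysis.

\end{document}
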